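\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{thm}{section}

\newcommand{\Oh}[1]{\mathcal{O}\left(#1\right)}
\newcommand{\hit}{\mathsf{H}}
\newcommand{\avg}{\overline{\mathsf{H}}}
\newcommand{\MIX}{\mathsf{MIX}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\Pro}[1]{\operatorname{\mathbf{Pr}}\left[#1\right]}
\newcommand{\Ex}[1]{\operatorname{\mathbf{E}}\left[#1\right]}

\begin{document}

\title{A One-Round Analysis of Threshold Load Balancing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  In threshold load balancing, $m$ users occupy the nodes of a graph $G$,
  and in every round each overloaded node sends its surplus users to
  random neighbors. Hoefer and Sauerwald proved that, for feasible
  user-independent or above average thresholds, all users are satisfied
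  after $\Oh{\hit(G)\cdot\ln m}$ rounds in expectation, where $\hit(G)$ is
  the maximum hitting time. We give a short proof of this theorem, with
  the explicit bound $\hit(G)\cdot(1+2\ln m)$. The proof examines a single
  round and uses only the first-step equation for hitting times and
  linearity of expectation. Changing one coefficient in the potential also
  yields their refined bound in terms of the mixing time.
\end{abstract}

\section{Introduction}

Threshold protocols balance load with very little information. A user is satisfied when the load on its resource is at most its threshold. A resource that cannot satisfy all its users evicts some of them, and these move to random neighbors in a network $G$. The loads of different resources are never compared.

The basic result on such protocols in general networks is due to Hoefer and Sauerwald~\cite[Theorem~3.1]{HS13}: with $m$ users, a balanced state is reached in $\Oh{\hit(G)\cdot\ln m}$ expected rounds, where $\hit(G)$ is the maximum hitting time of a random walk on $G$. The difficulty is that users interact. They compete for free places, and a newcomer can displace a user who had settled long before. The usual remedy is to compare the protocol, over many rounds, with random walks that never stop. In this paper we show that no such comparison is needed.

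\paragraph{Contribution.}
List the hitting times from every user who is about to be evicted to every resource that is underloaded. Our potential is
\[
  (\text{mean of the list}) \;+\; \hit(G)\cdot\ln(\text{length of the list}).
\]
When the users move, each entry drops by one in expectation. The only other effect of a round is to delete entries, and deletions cannot increase this expression. So the initial potential bounds the expected number of rounds.

After fixing notation in Section~\ref{sec:model}, we carry out this argument in Section~\ref{sec:resource}. It proves the theorem for both of its classes of thresholds, for every connected graph and every initial state, and it relies on no outside result (Theorem~\ref{thm:hit}). We then obtain the mixing-time bound~\cite[Theorem~3.3]{HS13} from the same computation (Theorem~\ref{thm:mix}). The Appendix is needed only for this second bound. We do not revisit the other results of~\cite{HS13}.

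\paragraph{Related Work.}
Ackermann, Fischer, Hoefer and Sch\"ongens~\cite{AFHS11} analyzed threshold protocols on the complete network. For general networks, the proof in~\cite{HS13} represents surplus users by tokens, matches the tokens to free places, and lets them walk without stopping for $2\hit(G)$ rounds. Markov's inequality, a Chernoff bound and restarts bring half of the tokens to their targets. A charging argument transfers this progress to the real process, and the whole procedure is repeated over $\Oh{\ln m}$ periods. The mixing-time bound takes a second argument of this kind, with a separate case for bipartite graphs. Berenbrink et al.~\cite{BFMMW18} prove hitting-time and mixing-time bounds for weighted tasks, with thresholds that do not depend on the task. In their setting the mixing-time bound has no additive hitting-time term.

The shortest earlier argument we know is that of Rivera, Sauerwald, Stauffer and Sylvester~\cite[Theorem~3.1]{RSSS19} for parallel internal diffusion limited aggregation. This is the special case with $m=n$ users, unit thresholds and a common starting node. They sample all trajectories in advance and wait until each has covered the graph. The same idea appears in~\cite[Theorem~3.9]{HS13}, and it extends to general thresholds by means of the tokens. That route consists of the token construction, a coupling with unstopped walks, an exponential tail bound for hitting times, a union bound over walks and nodes, and a conversion of the tail bound into an expectation. Our proof has no tokens, coupling, tail bound or union bound. It also gives the mixing-time bound, for which one cannot afford to wait until every walk has covered the graph.

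Several ideas that we use have earlier sources. The observation that an arrival causes at most one further eviction is from~\cite{HS13}. Hitting times serve as a potential in the work of Coppersmith, Tetali and Winkler~\cite{CTW93} on meeting times, which Haslegrave and Keevash~\cite{HK24} apply to annihilating particles. The form of our potential is inspired by Matthews' bound on the cover time~\cite{Mat88}, with an average over targets in place of his random ordering. The final summation is the standard additive drift argument, see~\cite{HY01}. What we add is the potential itself and the observation that it absorbs all interaction between users within one round.

\section{Model}
\label{sec:model}

\paragraph{Definitions.}
We use the model of~\cite{HS13}. The \emph{resources} are the $n\ge2$ nodes of a connected undirected graph $G=(V,E)$. Each user $i\in[m]$ has a \emph{threshold} $T_v^i\ge0$ for each $v\in V$. A \emph{state} $a\in V^m$ places every user on a resource, and the \emph{load} $x_v$ is the number of users on $v$. The state is \emph{balanced} if $x_v\le T_v^i$ whenever user $i$ is on $v$. Thresholds are \emph{feasible} if some state is balanced, \emph{user-independent} if $T_v^i$ does not depend on $i$, and \emph{above average} if they all exceed $\overline{T}=\lceil m/n\rceil$.

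In a given state, let $k_v$ be the largest integer $k\ge0$ such that at least $k$ of the users on $v$ have threshold $T_v^i\ge k$. The state is balanced exactly if $k_v=x_v$ for all $v$. The surplus $x_v-k_v$ is the quantity called $\Phi_v$ in~\cite{HS13}.

\paragraph{Random Walks.}
Let $\mathbf{P}$ be the transition matrix of the simple random walk on $G$. Let $\hit(u,v)$ be the expected time that the walk needs to get from $u$ to $v$, with $\hit(v,v)=0$, and let $\hit(G)=\max_{u,v}\hit(u,v)$. Conditioning on the first step gives
\begin{equation}
  \label{eq:first}
  \sum_{w\in V}P_{u,w}\,\hit(w,v)=\hit(u,v)-1\qquad\text{for } u\ne v.
\end{equation}
For nonempty multisets $X,U$ of nodes, $\avg(X,U)$ denotes the mean of the $|X|\cdot|U|$ numbers $\hit(u,v)$ with $u\in X$ and $v\in U$, counted with multiplicity.

\section{Resource-Controlled Migration}
\label{sec:resource}

In one round of the protocol, every resource $v$ keeps the $k_v$ users with the largest thresholds, breaking ties arbitrarily, and evicts the rest. All evicted users then move simultaneously, each to a uniformly random neighbor. In a balanced state nobody moves.

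For the analysis, fix integer \emph{quotas} $c_v$ with
\[
  0\le c_v\le\min_i T_v^i\qquad\text{and}\qquad\sum_{v\in V}c_v\ge m.
\]
Given a state, let $X$ be the multiset of positions of the users about to be evicted, so that $v$ occurs $x_v-k_v$ times in $X$. Let $U=\{v\mid k_v<c_v\}$ be the set of \emph{underloaded} resources. Let $Y$ be the random multiset of destinations of the evicted users, so that $|Y|=|X|$. Primes refer to the state after the round. Three facts follow from the definitions.

\begin{itemize}
\item[(a)] \emph{$X$ and $U$ are disjoint.} If both $x_v>k_v$ and $c_v>k_v$, then $k_v+1$ users on $v$ have threshold at least $k_v+1$, against the maximality of $k_v$.
\item[(b)] \emph{In an unbalanced state, $X$ and $U$ are nonempty.} In such a state $\sum_v k_v<m$, whereas $\sum_v x_v=m\le\sum_v c_v$.
\item[(c)] \emph{$U'\subseteq U$, and $X'\subseteq Y$ as multisets.} The users kept by $v$ are still there after the round, so $k_v'\ge k_v$. This gives $U'\subseteq U$. It also gives $x_v'-k_v'\le x_v'-k_v$, and the right-hand side is the number of arrivals at $v$.
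\end{itemize}

\begin{thm}
  \label{thm:hit}
  Let the thresholds be feasible and user-independent, or let them be
  above average. From any initial state, the expected number of rounds
  until the state is balanced is at most $\hit(G)\cdot(1+2\ln m)$.
\end{thm}

Define the \emph{potential} of an unbalanced state $a$ by
\[
  \Psi(a)=\avg(X,U)+\hit(G)\cdot\ln\bigl(|X|\cdot|U|\bigr),
\]
and put $\Psi(a)=0$ if $a$ is balanced. By (b), the potential is well defined and nonnegative.

\begin{lem}
  \label{lem:drift}
  A round that starts in an unbalanced state $a$ ends in a state $a'$ with
  $\Ex{\Psi(a')}\le\Psi(a)-1$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{lem:drift}]
  By (a), Equation~\eqref{eq:first} applies to every pair $u\in X$,
  $v\in U$. Averaging over these pairs gives
  \begin{equation}
    \label{eq:move}
    \Ex{\avg(Y,U)}=\avg(X,U)-1.
  \end{equation}

  Next, consider any list of $s$ numbers with mean $A$ that lie in an
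  interval of length $K$. Delete entries so that $r\ge1$ remain, with mean
  $A'$. Every deleted entry is at least $A'-K$, so
  $A'-A\le K(1-r/s)\le K\ln(s/r)$. That is,
  \begin{equation}
    \label{eq:delete}
    A'+K\ln r\;\le\;A+K\ln s.
  \end{equation}
  By (c), the list of hitting times from $X'$ to $U'$ arises by deleting
  entries from the list of hitting times from $Y$ to $U$. If $a'$ is
  unbalanced, then \eqref{eq:delete} with $K=\hit(G)$ yields
  \[
    \Psi(a')\;\le\;\avg(Y,U)+\hit(G)\cdot\ln\bigl(|X|\cdot|U|\bigr).
  \]
  This also holds if $a'$ is balanced, since the right-hand side is
  nonnegative. Now take expectations and use~\eqref{eq:move}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hit}]
  For feasible user-independent thresholds, take as quotas the loads of a
  balanced state. For above average thresholds, take the loads of a state
  with at most $\overline{T}$ users on each resource. In both cases
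  $\sum_v c_v=m$. Underloaded resources have positive quota, so $|U|\le m$.
  Since also $|X|\le m$, we have $\Psi\le\hit(G)\cdot(1+2\ln m)$.

  Let $a^t$ be the state after $t$ rounds, and let $\tau$ be the first
  time at which it is balanced. Lemma~\ref{lem:drift} gives
  $\Pro{\tau>t}\le\Ex{\Psi(a^t)}-\Ex{\Psi(a^{t+1})}$. Summing over $t\ge0$
  and using $\Psi\ge0$, we obtain $\Ex{\tau}\le\Psi(a^0)$.
\end{proof}

This completes the proof of the main theorem. When the thresholds leave some slack, the coefficient of $\ln m$ can be replaced by a multiple of the mixing time. Let $d$ and $\delta$ be the average and the minimum degree of $G$. Following~\cite{HS13}, put $\MIX(G)=4\ln(n)/\mu$, where $1-\mu$ is the largest modulus of an eigenvalue of $\mathbf{P}$ other than $\pm1$ (and $\mu=1$ if there is none). Put also $\varepsilon_{\min}=\min_{i,v}T_v^i/\overline{T}-1$.

\begin{thm}
  \label{thm:mix}
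  Let the thresholds be above average. From any initial state, the
  expected number of rounds until the state is balanced is
  \[
    \Oh{\Bigl(1+\frac{1}{\varepsilon_{\min}}\Bigr)\cdot\frac{d}{\delta}
    \cdot\MIX(G)\cdot\ln m\;+\;\hit(G)\cdot\ln n}.
  \]
\end{thm}

The reason is that many resources remain underloaded, and the mean hitting time to the nodes of a large set depends little on the starting point. The latter is an estimate of a standard kind about a single random walk, and we prove it in the Appendix.

\begin{lem}
  \label{lem:osc}
  For every nonempty $U\subseteq V$, the numbers $\avg(\{u\},U)$ with
  $u\in V$ lie in an interval of length
  $\frac{n}{|U|}\cdot\frac{d}{\delta}\cdot\lceil\MIX(G)\rceil$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:mix}]
  If $m\le n^2$, then Theorem~\ref{thm:hit} suffices, so assume
  $\overline{T}>n$. Write $\varepsilon=\varepsilon_{\min}$ and use the
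  quotas $c_v=\lfloor(1+\varepsilon)\overline{T}\rfloor$. Consider an
  unbalanced state. Every $v\notin U$ holds at least $c_v$ users, so
  \[
    (n-|U|)(1+\varepsilon)\overline{T}\;\le\;m+n\;\le\;(n+1)\overline{T}
    \;\le\;(n+|U|)\overline{T}.
  \]
  Hence $n/|U|\le1+2/\varepsilon$, and the interval in Lemma~\ref{lem:osc}
  has length at most
  $K=(1+2/\varepsilon)\cdot\frac{d}{\delta}\cdot\lceil\MIX(G)\rceil$.
  Change the potential of unbalanced states to
  \[
    \Psi(a)=\avg(X,U)+K\ln|X|+\hit(G)\cdot\ln|U|.
  \]
  If $a'$ is unbalanced, apply \eqref{eq:delete} first to the list
  $(\avg(X',\{v\}))_{v\in U}$, which lies in $[0,\hit(G)]$, and then to
  the list $(\avg(\{u\},U))_{u\in Y}$. This gives
  \begin{align*}
    \Psi(a')&\le\avg(X',U)+K\ln|X'|+\hit(G)\cdot\ln|U|\\
            &\le\avg(Y,U)+K\ln|X|+\hit(G)\cdot\ln|U|.
  \end{align*}
  The last expression also bounds $\Psi(a')=0$ if $a'$ is balanced.
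  By~\eqref{eq:move} we again have $\Ex{\Psi(a')}\le\Psi(a)-1$, and
  summing as before gives
  $\Ex{\tau}\le\Psi(a^0)\le K\ln m+\hit(G)\cdot(1+\ln n)$.
\end{proof}

The statement in~\cite{HS13} has $1/\varepsilon_{\min}$ in place of $1+1/\varepsilon_{\min}$. The two bounds agree for $\varepsilon_{\min}=\Oh{1}$, and for unbounded $\varepsilon_{\min}$ the summand $1$ cannot be dropped. To see this, take the complete graph, let $m\ge e^{n^2}$ be a multiple of $3n$, and set all thresholds to $m/3$. Start with loads $2m/3$ and $m/3$ on two resources, and break ties against newcomers. Each of the $m/3$ evicted users, independently, shuttles between these two resources for $t$ rounds with probability $(n-1)^{-t}$. Thus $\Ex{\tau}=\Omega(\ln m/\ln n)$, whereas the bound without the summand would be $\Oh{\ln m\cdot\ln n/n}$.

\section{Conclusion}

The hitting-time and mixing-time bounds for resource-controlled migration both follow from the behavior of a mean hitting time in one round. The proof of Theorem~\ref{thm:hit} uses only the distribution of each single move given the past. It therefore remains valid when the moves within a round are correlated, and for any irreducible transition matrix in place of $\mathbf{P}$.

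The user-controlled protocol of~\cite{HS13} is not covered. There, too many users may leave a resource at once, so that fact~(c) fails. It would be interesting to know whether a similar potential can account for the entries that such overshooting adds to the list.

\begin{thebibliography}{9}

\bibitem{AFHS11}
H.~Ackermann, S.~Fischer, M.~Hoefer, and M.~Sch\"ongens.
\newblock Distributed algorithms for QoS load balancing.
\newblock \emph{Distributed Computing}, 23:321--330, 2011.

\bibitem{BFMMW18}
P.~Berenbrink, T.~Friedetzky, F.~Mallmann-Trenn, S.~Meshkinfamfard, and C.~Wastell.
\newblock Threshold load balancing with weighted tasks.
\newblock \emph{Journal of Parallel and Distributed Computing}, 113:218--226, 2018.

\bibitem{CTW93}
D.~Coppersmith, P.~Tetali, and P.~Winkler.
\newblock Collisions among random walks on a graph.
\newblock \emph{SIAM Journal on Discrete Mathematics}, 6:363--374, 1993.

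\bibitem{HK24}
J.~Haslegrave and P.~Keevash.
\newblock Dissipative particle systems on expanders.
\newblock arXiv:2404.04149, 2024.

\bibitem{HY01}
J.~He and X.~Yao.
\newblock Drift analysis and average time complexity of evolutionary algorithms.
\newblock \emph{Artificial Intelligence}, 127:57--85, 2001.

\bibitem{HS13}
M.~Hoefer and T.~Sauerwald.
\newblock Threshold load balancing in networks.
\newblock arXiv:1306.1402, 2013.

\bibitem{Mat88}
P.~Matthews.
\newblock Covering problems for Markov chains.
\newblock \emph{Annals of Probability}, 16:1215--1228, 1988.

\bibitem{RSSS19}
N.~Rivera, T.~Sauerwald, A.~Stauffer, and J.~Sylvester.
\newblock The dispersion time of random walks on finite graphs.
\newblock In \emph{Proc.\ 31st SPAA}, pages 103--113, 2019.
\newblock Full version: arXiv:1808.09219.

\end{thebibliography}

\appendix
\section{Appendix}
\subsection{Omitted Proof for the Mixing-Time Bound}

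\begin{proof}[Proof of Lemma~\ref{lem:osc}]
  For $g\colon V\to\mathbb{R}$ let $\osc(g)=\max g-\min g$. This is a
  seminorm, and multiplying $g$ by a stochastic matrix does not increase
  it. Put $f(u)=\avg(\{u\},U)$, $B=\frac{n}{|U|}\cdot\frac{d}{\delta}$ and
  $\ell=\lceil\MIX(G)\rceil$. We must show that $\osc(f)\le\ell B$.

  The stationary distribution $\pi$ is proportional to the degrees, so
  $\pi(u)\ge\delta/(nd)\ge n^{-2}$ for all $u$. For each $v$, the function
  $(\mathbf{I}-\mathbf{P})\hit(\cdot,v)$ has mean zero under $\pi$, and
  by~\eqref{eq:first} it equals $1$ at all nodes other than $v$. Its value
  at $v$ is therefore $1-1/\pi(v)$. Averaging over $v\in U$ gives
  \[
    (f-\mathbf{P}f)(u)=1-\frac{\mathbf{1}_{\{u\in U\}}}{|U|\cdot\pi(u)},
    \qquad\text{so}\qquad\osc(f-\mathbf{P}f)\le B.
  \]

  Let $\mathbf{L}=(\mathbf{I}+\mathbf{P})/2$. This matrix is self-adjoint
  on $L^2(\pi)$, and on the functions of mean zero its eigenvalues lie in
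  $[0,1-\mu/2]$, whether or not $G$ is bipartite. Note that
  $(1-\mu/2)^\ell\le e^{-\mu\ell/2}\le n^{-2}$. Let $\bar f$ be the mean
  of $f$ under $\pi$. The standard deviation $\|f-\bar f\|_\pi$ is at most
  $\osc(f)/2$, so for every $u$,
  \[
    |(\mathbf{L}^\ell f)(u)-\bar f|
    \;\le\;\frac{\|\mathbf{L}^\ell(f-\bar f)\|_\pi}{\sqrt{\pi(u)}}
    \;\le\;n\cdot n^{-2}\cdot\frac{\osc(f)}{2}
    \;\le\;\frac{\osc(f)}{4}.
  \]
  Thus $\osc(\mathbf{L}^\ell f)\le\osc(f)/2$. Finally, the telescoping
  identity
  \[
    f=\mathbf{L}^\ell f+\frac12\sum_{t=0}^{\ell-1}\mathbf{L}^t(f-\mathbf{P}f)
  \]
  gives $\osc(f)\le\osc(f)/2+\ell B/2$, as required.
\end{proof}

\end{document}
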